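\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\circum}{\operatorname{circ}}
\newcommand{\clo}{\operatorname{cl}}
\newcommand{\fl}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ce}[1]{\left\lceil #1 \right\rceil}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Chromatic Ramsey numbers of cycles]{Chromatic Ramsey numbers of cycles:\\ different lengths and several avoided colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R^t_{t-1}(C_{\ell_1},\dots,C_{\ell_t})$ be the least $n$ for which every $t$-colouring of the
edges of $K_n$ has, for some $j$, a cycle of length $\ell_j$ without colour $j$. We determine this
number for all $t\ge3$ and all lengths $\ell_j\ge3$. This extends the results for equal lengths of
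Khamseh and Safareh (three colours) and of Goldwasser and Hansen (any number of colours). We also
prove that, for every fixed $k$, the number of vertices that forces a long cycle or path of order
$\ell$ avoiding $k$ of the $t$ colours is $\ell+\Theta_k(2^{-t}\ell)$. This partly answers a question
of Buci\'c and Khamseh.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Paths and cycles are among the few graphs whose two-colour Ramsey numbers are completely known.
Gerencs\'er and Gy\'arf\'as~\cite{GG67} found them for any two paths, and Rosta~\cite{Ros73} and
Faudree and Schelp~\cite{FS74} found $R(C_a,C_b)$ for any two cycles. One way to continue with more
colours, going back to Erd\H{o}s, Hajnal and Rado~\cite{EHR65} and to Chung and Liu~\cite{CL78}, is to
allow the subgraph several colours. Write $R^t_s(H)$ for the least $n$ such that a copy of $H$ with at
most $s$ colours occurs in every $t$-colouring of the edges of $K_n$. Write
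$R^t_{t-1}(H_1,\dots,H_t)$ for the least $n$ such that every such colouring has, for some $j$, a copy
of $H_j$ without colour $j$. For $t=2$ this is the classical number $R(H_1,H_2)$.

Gy\'arf\'as, S\'ark\"ozy and Selkow~\cite{GSS15} determined $R^t_{t-1}$ for matchings. Buci\'c and
Khamseh~\cite{BK23} showed that
\begin{equation}\label{eq:BK}
 R^t_{t-1}(P_\ell)=\ell+\fl{\frac{\ell-2}{2^t-2}},
\end{equation}
and more generally found $R^t_{t-1}(P_{\ell_1},\dots,P_{\ell_t})$ for all orders $\ell_j$. They asked
for $R^t_s(P_\ell)$ (their Question~4.1) and for $R^t_{t-1}(C_\ell)$ (their Question~4.2). Khamseh and
Safareh~\cite{KS26} recently computed $R^3_2(C_\ell)$, which is $\ell+\fl{(\ell+1)/6}$ for
$\ell\ge11$. In fact $R^t_{t-1}(C_\ell)$ had already been determined for all $t\ge3$ and $\ell\ge4$ by
Goldwasser and Hansen~\cite[Theorem~2.7]{GH20}, in the language of polychromatic colourings and
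building on work of Axenovich et al.~\cite{A+18} on Hamilton cycles.

We go beyond these results in two directions. First we solve the problem for arbitrary lengths. Given
$\ell_1,\dots,\ell_t$, call a $t$-colouring \emph{bad} if, for every $j$, every cycle of length
$\ell_j$ has an edge of colour $j$.

\begin{theorem}\label{thm:main}
Let $t\ge3$ and $3\le\ell_1\le\dots\le\ell_t\le n$. Put
\[
 M:=\sum_{j=1}^t2^{j-1}(n-\ell_j)+2^{t-1}\theta,\qquad
 \theta:=\begin{cases}
 1/2&\text{if }\ell_{t-1}=\ell_t=n-1,\\
 3/4&\text{if }\ell_{t-2}=\ell_{t-1}=\ell_t=n,\\
 1&\text{otherwise.}
 \end{cases}
\]
Then $K_n$ has a bad colouring if and only if $n>M$, or $t=3$ and $(n;\ell_1,\ell_2,\ell_3)$ is one of
\begin{equation}\label{eq:exc}
 (n;3,n,n),\qquad(4;3,3,3),\qquad(5;4,5,5).
\end{equation}
\end{theorem}

\begin{proof}
Sufficiency is Proposition~\ref{prop:low}. Necessity is Proposition~\ref{prop:small} for $n\le4$ and
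Theorem~\ref{thm:upper} for $n\ge5$.
\end{proof}

The Ramsey numbers follow.

\begin{corollary}\label{cor:ramsey}
Let $t\ge3$, $3\le\ell_1\le\dots\le\ell_t$ and $R:=R^t_{t-1}(C_{\ell_1},\dots,C_{\ell_t})$.
If $\ell_3\ge R(C_{\ell_1},C_{\ell_2})$, then $R=R(C_{\ell_1},C_{\ell_2})$. If $\ell_3=3$, then
$R=\min\{5,\ell_4\}$, where $\ell_4:=\infty$ for $t=3$. In all other cases let
\[
 N:=\max\Bigl\{\ell_3,\ \min_{3\le h\le t}
 \ce{\frac{\ell_1+2\ell_2+\dots+2^{h-1}\ell_h-2^{h-1}}{2^h-2}}\Bigr\},
\]
and let $r$ be the largest index with $\ell_r\le N$. Then $R=N+1$ if $n=N$ and the lengths
$\ell_1,\dots,\ell_r$ satisfy the condition of Theorem~\ref{thm:main}, and $R=N$ otherwise. In
particular $R=N$ unless $\ell_{r-1}=\ell_r\ge N-1$.
\end{corollary}

For example, $R^3_2(C_a,C_b,C_c)=\max\{c,\fl{(a+2b+4c+1)/6}\}$ whenever $a\le b<c<R(C_a,C_b)$.

Secondly, we consider cycles that avoid $k\ge2$ colours. Merging colours gives
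$R^t_{t-k}(H)\le R^m_{m-1}(H)$ with $m=\fl{t/k}$; see Chen et al.~\cite[Section~3]{CDF26}, who study
these numbers in a more general setting. Together with~\cite{GH20}, this bounds
$R^t_{t-k}(C_\ell)-\ell$ by about $2^{-m}\ell$. We show that the true order of magnitude is
$2^{-t}\ell$ for every fixed $k$.

\begin{theorem}\label{thm:k}
For every $k\ge2$ there is a constant $c_k$ such that, for all $t\ge2k$ and $\ell\ge3$,
\[
 \fl{\frac{\ell-1}{2^{t-2k+2}+2k-4}}\le R^t_{t-k}(C_\ell)-\ell\le
 \min\bigl\{c_k,\,2^{15\sqrt{kt}}\bigr\}\,\frac{\ell}{2^t}.
\]
\end{theorem}

Thus for long cycles the excess over $\ell$ is $2^{-(1+o(1))t}\ell$ throughout the range $k=o(t)$.
Both conclusions also hold for paths, which is the setting of Question~4.1, by~\eqref{eq:BK} and
$R^{t-k+1}_{t-k}(P_\ell)\le R^t_{t-k}(P_\ell)\le R^t_{t-k}(C_\ell)$. We do not determine the best
constant $c_k$ for any $k\ge2$.

Section~\ref{sec:basic} passes from exact lengths to circumferences and gives the constructions,
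which apart from~\eqref{eq:exc} are those of~\cite{A+18,GH20} with adjusted class sizes.
Section~\ref{sec:upper} proves the upper bound. From~\cite{KS26} we take the use of the closure, the
analysis of vertices of small degree and the insertion argument. The new step there is a partial
summation, which treats all colours at once. Section~\ref{sec:k} applies it to sets of colours and
proves Theorem~\ref{thm:k}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
All graphs are finite and simple, and $V:=V(K_n)$. We denote by $e(G)$ the number of edges of $G$, by
$e_G(A,B)$ the number of edges between disjoint sets $A$ and $B$, and by $\circum(G)$ the length of a
longest cycle ($0$ for a forest). A graph on $n$ vertices is \emph{closed} if any two non-adjacent
vertices have degree sum at most $n-1$.

For a $t$-colouring of $K_n$, let $G_j$ be the graph on $V$ formed by the edges whose colour is not
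$j$. The colouring is \emph{short} if $\circum(G_j)<\ell_j$ for all $j$. Short colourings are bad.

In the proof of Theorem~\ref{thm:main} we assume $t\ge3$ and $3\le\ell_j\le n$, but we renumber the
colours freely. Put $q_j:=n-\ell_j$, and let $q_1^*\le\dots\le q_t^*$ be these numbers in increasing
order. Then
\begin{equation}\label{eq:M}
 M=Q^*+2^{t-1}\theta,\qquad Q^*:=\sum_{j=1}^t2^{t-j}q_j^*,
\end{equation}
where $\theta=1/2$ if $q_1^*=q_2^*=1$, $\theta=3/4$ if $q_3^*=0$, and $\theta=1$ otherwise. The
parameters in~\eqref{eq:exc}, with the lengths in any order, are called \emph{exceptional}.

\subsection{Cited results}

\begin{theorem}[Dirac~\cite{Dir52}]\label{thm:dirac}
A graph $G$ on $n$ vertices with minimum degree $\delta\ge2$ has $\circum(G)\ge\delta+1$. If $G$ is
$2$-connected, then $\circum(G)\ge\min\{n,2\delta\}$.
\end{theorem}

\begin{theorem}[Bondy--Chv\'atal~\cite{BC76}; see~{\cite[Lemma~4.2]{KS26}}]\label{thm:closure}
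Let $G$ have $n$ vertices. Add edges between non-adjacent vertices of degree sum at least $n$ for as
long as possible. The resulting closed graph $\clo(G)$ has the same circumference as $G$.
\end{theorem}

\begin{theorem}[Brandt~\cite{Bra97}]\label{thm:brandt}
A non-bipartite graph $G$ on $n$ vertices with more than $(n-1)^2/4+1$ edges has cycles of all
lengths from $3$ to $\circum(G)$. In particular this holds if $n\ge3$ and $e(G)>n^2/4$.
\end{theorem}

\begin{theorem}[Alon--Frankl--Lov\'asz~\cite{AFL86}]\label{thm:afl}
Let $r\ge2$ and $|X|\ge rk+(m-1)(r-1)$. If the $k$-subsets of $X$ are divided into $m$ classes, then
some class contains $r$ pairwise disjoint sets.
\end{theorem}

We also use the bound $R(C_\ell,C_\ell)\le2\ell$ for $\ell\ge3$~\cite{FS74,Ros73}.

\section{Lower bounds and small cases}\label{sec:basic}

When all lengths are equal and at least $4$, every bad colouring is short
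(\cite[Theorem~2.6]{GH20}, \cite[Corollary~3.2]{KS26}). Those results shorten a cycle but allow the
avoided colour to change, so different lengths need another argument.

\begin{lemma}\label{lem:shorten}
Let $G$ be a graph on $V$ in which the ends of every edge have degree sum at least $n-1$. If $c\ge4$
and $G$ contains $C_c$ but not $C_{c-1}$, then $G$ is bipartite or $G=C_5$.
\end{lemma}

\begin{proof}
For a cycle $C$ let $d_C(y)$ be the number of neighbours of $y$ in $V(C)$. Summing the hypothesis
over the edges of $C$ gives
\begin{equation}\label{eq:dC}
 \sum_{y\in V}d_C(y)=\sum_{x\in V(C)}\deg_G(x)\ge\frac{|C|(n-1)}2 .
\end{equation}

\emph{Step 1: $c\le5$.} Suppose that $G$ is not bipartite. Let $C$ be a shortest odd cycle if $c=4$,
and a $5$-cycle if $c=5$; so $|C|\ge5$. A chord of $C$, or an outside vertex with three neighbours on
$C$, would give a shorter odd cycle in the first case and a $C_4$ in the second. Hence $C$ is induced
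and $d_C(y)\le2$ for all $y$. By~\eqref{eq:dC}, $5(n-1)\le4n$, so $G=C=C_5$.

\emph{Step 2: the graph induced by the cycle.} From now on let $c\ge6$, and let $C$ be a $c$-cycle
with vertices $x_i$, $i\in\mathbb Z_c$, in cyclic order. No $y\notin V(C)$ is adjacent to both $x_i$
and $x_{i+3}$, so $d_C(y)\le c/2$. By~\eqref{eq:dC}, $V(C)$ spans at least
$c(c-1)/4>(c-1)^2/4+1$ edges. By Theorem~\ref{thm:brandt} it induces a bipartite graph, whose classes
$A,B$ have size $m:=c/2\ge3$. Now $d_C(y)\le m$ for all $y\in V$, and~\eqref{eq:dC} becomes
\begin{equation}\label{eq:defect}
 \sum_{y\in V}(m-d_C(y))\le m .
\end{equation}
In particular at most $m/2$ pairs between $A$ and $B$ are non-edges.

We claim that distinct $u,v\in V(C)$ are joined inside $V(C)$ by a path of order $2m-2$ if they lie in
different classes, and of order $2m-3$ otherwise. Take a uniformly random $u$--$v$ path of that order
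in the complete bipartite graph between $A$ and $B$. A given pair is an edge of this path with
probability $0$, $\frac1{m-1}$ or $\frac{2m-5}{(m-1)^2}$ in the first case, and $\frac1m$ or
$\frac{2m-6}{m(m-2)}$ in the second. All these numbers are less than $2/m$. So the expected number of
non-edges on the path is less than $1$, which proves the claim.

\emph{Step 3: the other vertices.} Let $A'\supseteq A$ consist of the vertices with a neighbour in
$B$, and $B'\supseteq B$ of those with a neighbour in $A$. A vertex of $A'\cap B'$ would lie outside
$C$ and close a path of order $2m-2$ to a $C_{c-1}$. So $A'\cap B'=\emptyset$, and consequently an edge
$yz$ inside $A'$ would have both ends outside $C$. By~\eqref{eq:defect}, $d_C(y)+d_C(z)\ge3$, so $y$
and $z$ would have distinct neighbours in $B$ and close a path of order $2m-3$ to a $C_{c-1}$. Thus
$A'$, and likewise $B'$, is independent.

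We are done unless some $w$ has $d_C(w)=0$. Then~\eqref{eq:defect} gives $d_C(y)=m$ for all $y\ne w$.
If $w$ had neighbours $y\in A'$ and $z\in B'$, then $ywz$ and a path of order $2m-4$ inside $V(C)$
would form a $C_{c-1}$. Hence $w$ can be added to one of the two classes.
\end{proof}

\begin{proposition}\label{prop:short}
Let $n\ge5$. If $K_n$ has a bad colouring, then it has a short colouring, unless $t=3$ and the
lengths are $3,n,n$.
\end{proposition}

\begin{proof}
In a bad colouring every colour $j$ occurs at least $n-2$ times. Otherwise any two non-adjacent
vertices of $G_j$ have degree sum at least $2(n-2)-(n-4)=n$, and $e(G_j)\ge\binom n2-n+3>n^2/4$; then
$G_j$ has cycles of all lengths by Theorems~\ref{thm:closure} and~\ref{thm:brandt}. As $t\ge3$, it
follows that $e(G_i)+e(G_j)\ge\binom n2+n-2>n^2/2$ for $i\ne j$. So there is a colour $\alpha$ such
that $e(G_j)>n^2/4$, and hence $\circum(G_j)<\ell_j$, for all $j\ne\alpha$.

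As in~\cite[Lemma~4.4]{KS26}, recolour with $\alpha$ all edges that have a colour $j\ne\alpha$ and
lie in $\clo(G_j)$. This replaces $G_j$ by $\clo(G_j)$ for $j\ne\alpha$ and only deletes edges from
$G_\alpha$. In the new colouring, therefore, $G_\alpha$ has no $C_{\ell_\alpha}$, and each other $G_j$
is closed with $\circum(G_j)<\ell_j\le n$. Every edge of $G_\alpha$ is a non-edge of one of these
closed graphs, so its ends have degree sum at least $n-1$ already in its own colour.

Suppose that $\circum(G_\alpha)\ge\ell_\alpha$, and let $c>\ell_\alpha$ be least with
$C_c\subseteq G_\alpha$. By Lemma~\ref{lem:shorten}, $G_\alpha$ is $C_5$ or bipartite. In the first
case colour $\alpha$ forms a Hamilton cycle of every other $G_j$, which is impossible. So $V$ splits
into cliques $A,B$ of colour $\alpha$ with $|A|\ge2$ and $|B|\ge3$. For $j\ne\alpha$, two disjoint
edges of $G_j$ between $A$ and $B$ would give a Hamilton cycle, so all these edges contain some vertex
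$w_j$. For distinct $i,j\ne\alpha$ every pair lies in $G_i$ or $G_j$, which forces $A=\{w_i,w_j\}$.
Hence $t=3$. Moreover $B\cup\{w_j\}$ is a clique of order $n-1$ in $G_j$, so $\ell_j=n$ for
$j\ne\alpha$. Finally $\ell_\alpha<c\le2|A|=4$.
\end{proof}

\subsection{Lower bounds}

The \emph{ordered colouring} with classes $A_1,\dots,A_t$ gives each edge the least index $j$ such that
the edge meets $A_j$.

\begin{proposition}\label{prop:low}
If $n>M$ or the parameters are exceptional, then $K_n$ has a bad colouring.
\end{proposition}

\begin{proof}
Let $n>M$ and $q_1\le\dots\le q_t$. We use an ordered colouring whose first $h$ classes are chosen, and
slightly recoloured, as follows.
\begin{itemize}
\item If $\theta=1$, let $h=1$ and $|A_1|=q_1+1$.
\item If $\theta=1/2$, let $h=2$ and $|A_1|=|A_2|=2$, and recolour with $2$ a perfect matching between
$A_1$ and $A_2$.
\item If $\theta=3/4$, let $h=3$ and $|A_1|=|A_2|=|A_3|=1$, and recolour with $3$ the edge between
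$A_1$ and $A_3$.
\end{itemize}
For $j\le h$ the $q_j+1$ vertices of $A_j$ have degree at most $1$ in $G_j$, so
$\circum(G_j)<\ell_j$. If $h=t=3$, we colour the edges among the other $n-3$ vertices arbitrarily and
are done.

Let $h<t$ and $s_j:=|A_1|+\dots+|A_j|$. In all three cases
$s_h=\sum_{j\le h}2^{h-j}q_j+2^{h-1}\theta$. Choose $|A_j|=s_{j-1}+q_j$ for $h<j<t$, and put all
remaining vertices into $A_t$. Then $M=2s_{t-1}+q_t$, so $|A_t|>s_{t-1}+q_t$. For $j>h$, all
$G_j$-neighbours of $A_j$ lie in earlier classes. Hence a cycle of $G_j$ has at most $s_{j-1}$ vertices
in $A_j$, and in the case of equality it alternates between $A_j$ and the earlier classes. So it
misses more than $q_j$ vertices of $A_j$, or else $j<t$ and it misses all of $A_t$. Either way its
length is less than $\ell_j$.

For $(n;3,n,n)$ take two vertices $w_2,w_3$, join $w_j$ to the other $n-2$ vertices in colour $j$, and
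use colour $1$ elsewhere. Then $G_1$ is bipartite and $w_j$ has degree $1$ in $G_j$. For $(4;3,3,3)$
take a proper edge-colouring. For $(5;4,5,5)$ give colours $2$ and $3$ to two triangles with one common
vertex, and use colour $1$ elsewhere. Then $G_1$ has no $C_4$, while $G_2$ and $G_3$ have independent
sets of size $3$ and so have no $C_5$.
\end{proof}

\subsection{Small cases}

\begin{proposition}\label{prop:small}
If $n\le4$ and $K_n$ has a bad colouring, then $t=3$, and $n>M$ or the parameters are exceptional.
\end{proposition}

\begin{proof}
For $n=3$ every colour must occur, so the parameters are $(3;3,3,3)$. For $n=4$ every colour occurs at
least twice, since $K_4$ minus an edge contains $C_3$ and $C_4$. So $t=3$ and each colour has two
edges. If the edges of colour $j$ are disjoint, then $G_j=C_4$ and $\ell_j=3$. Otherwise $G_j$ has a
triangle and $\ell_j=4$. If two colours are perfect matchings, so is the third. Hence the lengths are
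$3,3,3$ or $3,4,4$, which are exceptional, or $4,4,4$, for which $M=3$.
\end{proof}

\section{The upper bound}\label{sec:upper}

In this section $n\ge5$.

\begin{theorem}\label{thm:upper}
If $K_n$ has a bad colouring, then $n>M$ or the parameters are exceptional.
\end{theorem}

\subsection{Closure and vertices of small degree}

For a graph $H$ on $V$ let $L(H):=\{v:\deg_H(v)<n/2\}$. The following lemma
adapts~\cite[Lemma~4.5]{KS26}.

\begin{lemma}\label{lem:disjoint}
Let $r\ge3$, and let $H_1,\dots,H_r$ be closed graphs on $V$, none complete, whose complements are
edge-disjoint. If the sets $L(H_j)$ are not pairwise disjoint, then $r=3$, every $H_j$ has minimum
degree $(n-1)/2$, and at least two of the $H_j$ are $2$-connected.
\end{lemma}

\begin{proof}
Let $F_j$ be the complement of $H_j$, and put $d_j(v):=\deg_{F_j}(v)$, $L_j:=L(H_j)$ and
$\mu:=(n-1)/2$. Then $\sum_jd_j(v)\le2\mu$ and $L_j=\{v:d_j(v)\ge\mu\}$. As $H_j$ is closed,
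$d_j(u)+d_j(v)\ge2\mu$ for every edge $uv$ of $F_j$.

Suppose that $v\in L_1\cap L_2$. Then $d_1(v)=d_2(v)=\mu$, so the neighbourhoods of $v$ in $F_1$ and
$F_2$ partition $V\setminus\{v\}$ and are contained in $L_1$ and $L_2$, respectively. Hence
$L_1\cup L_2=V$, and $F_3$ has maximum degree at most $\mu$. Both ends of each edge of $F_3$ therefore
have degree $\mu$, and since $F_3$ has an edge, $|L_3|\ge\mu+1$. As $v\notin L_3$, the set $L_3$ meets
both of the above neighbourhoods, and so it meets $L_1$ and $L_2$.

The same argument now applies to every pair from $\{1,2,3\}$. Thus $|L_j|\ge\mu+1$ for $j\le3$, and
every vertex lies in two of these sets, so its degrees in $F_1,F_2,F_3$ are $\mu,\mu,0$ in some order.
No edge is left for $F_4$, so $r=3$. The sets $V\setminus L_j$ partition $V$ and have size at most
$\mu$. As $\mu+2<n$, two of them have size at least $2$. The vertices of $V\setminus L_j$ have degree
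$n-1$ in $H_j$, so the two corresponding graphs are $2$-connected.
\end{proof}

If $H$ is closed, then $V\setminus L(H)$ is a clique, possibly empty. We extend it to a maximal clique
$Z(H)$ and put $P(H):=V\setminus Z(H)\subseteq L(H)$.

\subsection{Insertion}

The first inequality below is essentially~\cite[Corollary~4.13]{KS26}. We need the second for the
cases of equality.

\begin{lemma}\label{lem:insert}
Let $H$ be a closed graph on $V$ with $\circum(H)<\ell$, where $3\le\ell\le n$. Put $Z:=Z(H)$,
$P:=P(H)$, $a:=|P|$ and $f:=\ell-|Z|=a-(n-\ell)$. Then $1\le f\le a$ and $e_H(P,Z)\le af$. If $f=|Z|$,
then $e_H(P,Z)\le af-(a-1)$.
\end{lemma}

\begin{proof}
The clique $Z$ has fewer than $\ell$ vertices, so $1\le f\le a$. Each vertex of $P$ has a
non-neighbour in $Z$, whose degree is at least $|Z|-1$; so its own degree is at most $n-|Z|=a$. List
$P$ as $x_1,\dots,x_a$ so that the numbers $b_i:=|N_H(x_i)\cap Z|$ are non-increasing.

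Suppose that $b_i\ge f-i+2$ for $h\le i\le f$. For $i=f,f-1,\dots,h$ we choose distinct pairs
$\pi_i\subseteq N_H(x_i)\cap Z$ that form a union of vertex-disjoint paths on $Z$. The first choice is
arbitrary. When $g=f-i\ge1$ pairs have been chosen, at most $g-1$ vertices lie in two of them. So three
neighbours of $x_i$ in $Z$ lie in at most one, and we take two of these from different paths. Extend
the chosen pairs to a Hamilton path of the clique $Z$, and subdivide each $\pi_i$ by $x_i$. This gives
a path of $H$ of order $\ell-h+1$ with both ends in $Z$.

For $h=1$ this path would close to a $C_\ell$. So $b_i\le f-i+1$ for some $i\le f$, and
\[
 e_H(P,Z)\le(i-1)a+(a-i+1)(f-i+1)\le af .
\]

Now let $f=|Z|$, so that $f\ge2$ and there are $af$ pairs between $P$ and $Z$. If $b_1<f$, at least $a$
of them are non-edges. If $b_1=f$, then $x_1$ would close the path for $h=2$ to a $C_\ell$. So
$b_i\le f-i+1$ for some $i$ with $2\le i\le f$, and there are at least $(a-i+1)(i-1)\ge a-1$ non-edges.
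\end{proof}

\subsection{The count}

Given reals $0<a_1\le\dots\le a_m$ and $f_1,\dots,f_m$, put $s_0:=0$ and
\[
 s_h:=\sum_{j\le h}a_j,\qquad u_j:=f_j-s_{j-1},\qquad
 T_h:=\sum_{j\le h}a_ju_j=\sum_{j\le h}a_jf_j-\sum_{i<j\le h}a_ia_j,\qquad U_h:=\sum_{j\le h}u_j .
\]
Counting pairs will give the quadratic inequalities $T_h\ge0$. The next lemma turns them into linear
ones.

\begin{lemma}\label{lem:abel}
For every $h$,
\[
 U_h=\frac{T_h}{a_h}+\sum_{j<h}\Bigl(\frac1{a_j}-\frac1{a_{j+1}}\Bigr)T_j .
\]
In particular, if all $T_h$ are non-negative, then so are all $U_h$.
\end{lemma}

\begin{proof}
Sum the identities $u_j=(T_j-T_{j-1})/a_j$, where $T_0=0$.
\end{proof}

\begin{lemma}\label{lem:count}
Consider a short colouring, and put $H_j:=\clo(G_j)$, $P_j:=P(H_j)$, $a_j:=|P_j|$ and $f_j:=a_j-q_j$.
Suppose that the $P_j$ are pairwise disjoint and $a_1\le\dots\le a_t$. Then $f_j\ge1$ and $T_j\ge0$ for
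all $j$. If $s_t=n$ and $u_t=0$, then $T_t\ge a_t-1$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:closure}, Lemma~\ref{lem:insert} applies to $H_j$ and $\ell_j$, so $f_j\ge1$. A pair
between $P_i$ and $P_j$ is an edge of $H_i$ or of $H_j$. Therefore
\[
 \sum_{i<j\le h}a_ia_j\le\sum_{j\le h}e_{H_j}(P_j,V\setminus P_j)\le\sum_{j\le h}a_jf_j .
\]
If $s_t=n$ and $u_t=0$, then $|Z(H_t)|=s_{t-1}=f_t$, and Lemma~\ref{lem:insert} improves the bound for
the term $j=t$ by $a_t-1$.
\end{proof}

\subsection{The arithmetic}

\begin{proposition}\label{prop:arith}
Let $a_1\le\dots\le a_t$ be integers with $f_j:=a_j-q_j\ge1$ and $T_j\ge0$ for all $j$, and suppose
that $q_1\le q_2$ if $a_1=a_2$. Then $s_t\ge M$. If $s_t=M\ge5$, then $u_t=0$ and $T_t\le a_t-2$.
\end{proposition}

\begin{proof}
Since $s_j=2s_{j-1}+q_j+u_j$, we have $s_t=Q+W$, where
\[
 Q:=\sum_{j=1}^t2^{t-j}q_j\ge Q^*,\qquad
 W:=\sum_{j=1}^t2^{t-j}u_j=\sum_{j<t}2^{t-j-1}U_j+U_t .
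\]
The $U_j$ are non-negative integers by Lemma~\ref{lem:abel}, and $U_1=f_1\ge1$. Note also that $u_t=0$
implies $a_t\ge s_{t-1}\ge2$.

\emph{Case 1: all $U_j$ are positive.} Then $W\ge2^{t-1}$, so $s_t\ge M$ by~\eqref{eq:M}. Equality
forces $U_j=1$ for all $j$, so $u_2=\dots=u_t=0$ and $T_t=a_1$. If $a_t\le a_1+1$, then
$a_t\ge s_{t-1}$ gives $(a_1,\dots,a_t)=(1,1,2)$ and $s_t=4$. Otherwise $T_t\le a_t-2$.

In the remaining cases let $h\ge2$ be least with $U_h=0$. All terms in the identity of
Lemma~\ref{lem:abel} then vanish. If $j<h$ and $a_1=\dots=a_j$, then $T_j=a_1U_j>0$, and so
$a_{j+1}=a_j$. Hence $a_1=\dots=a_h$, $T_h=0$, and
\[
 0=U_h=\Bigl(h-\binom h2\Bigr)a_1-(q_1+\dots+q_h).
\]
It follows that $h\le3$.

\emph{Case 2: $h=3$.} Then $q_1=q_2=q_3=0$ and $\theta=3/4$. As $W\ge2^{t-2}+2^{t-3}$, we get
$s_t\ge M$. Equality forces $a_1=U_1=1$ and $U_j=0$ for $j\ge3$. If $t=3$, then $s_t=3$. Otherwise
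$u_4=\dots=u_t=0$ and $T_t=0\le a_t-2$.

\emph{Case 3: $h=2$.} Then $a_1=a_2=q_1+q_2$, so $1\le f_2=q_1\le q_2=U_1$ and $W\ge2^{t-2}q_2$. We
claim that $Q+2^{t-2}q_2\ge M$. This is clear if $q_2\ge2$ or $\theta=1/2$. Otherwise $q_1=q_2=1$ and
$q_j=0$ for some $j\ge3$. Exchanging $q_1$ and $q_j$ lowers $Q$ by $2^{t-1}-2^{t-j}$, so
$Q\ge Q^*+2^{t-2}$, and the claim follows. Thus $s_t\ge M$. Equality forces $U_j=0$ for $j\ge2$, so
$u_3=\dots=u_t=0$ and $T_t=0\le a_t-2$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:upper} and Corollary~\ref{cor:ramsey}}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Proposition~\ref{prop:short} we may assume that the colouring is short. The graphs
$H_j:=\clo(G_j)$ are closed, their complements are edge-disjoint, and $\circum(H_j)<\ell_j\le n$.

Suppose first that the sets $L(H_j)$ are not pairwise disjoint. By Lemma~\ref{lem:disjoint} and
Theorem~\ref{thm:dirac}, $t=3$, two of the lengths equal $n$, and the third length $\ell$ is at least
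$(n+3)/2$. If $\ell\ge5$, then $M\le n-\ell+4<n$. Otherwise the parameters are $(5;4,5,5)$.

In the other case the sets $P(H_j)$ are pairwise disjoint. Number the colours by increasing
$|P(H_j)|$, breaking ties by increasing $q_j$. Lemma~\ref{lem:count} and Proposition~\ref{prop:arith}
give $n\ge s_t\ge M$. If $n=M$, they give $a_t-1\le T_t\le a_t-2$, a contradiction. So $n>M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ramsey}]
Recolouring with $1$ all edges of colours greater than $h$ turns a bad colouring for
$\ell_1,\dots,\ell_t$ into one for $\ell_1,\dots,\ell_h$. Conversely, if $n<\ell_{h+1}$, a bad colouring
of $K_n$ for the shorter list is bad for the whole list. Taking $h=2$ proves the first assertion, and
shows that $R\ge\ell_3$ in the other cases.

For $n\ge\ell_3$ let $r(n)$ be the largest index $j$ with $\ell_j\le n$. By the above, $R>n$ if and only
if $n$ and $\ell_1,\dots,\ell_{r(n)}$ satisfy the condition of Theorem~\ref{thm:main}. If $\ell_3=3$,
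this fails for $n=5$, and for $n\in\{3,4\}$ it holds exactly when $r(n)=3$. So $R=\min\{5,\ell_4\}$.

Let $\ell_3\ge4$ and $M_h(n):=\sum_{j\le h}2^{j-1}(n-\ell_j)+2^{h-1}$. Since
$M_h(n)-M_{h-1}(n)=2^{h-1}(n-\ell_h+\frac12)$, the maximum of $M_h(n)$ over $3\le h\le t$ is attained
at $h=r(n)$. So $N$ is the least $n\ge\ell_3$ with $n\le M_{r(n)}(n)$, and $\theta\le1$ gives $R\ge N$.
For $n=N+1$ the lengths $\ell_1,\dots,\ell_r$ are not exceptional, as $3<\ell_3<n$, and they have
$M\ge M_r(N)+2^r-1-2^{r-2}\ge n$. Hence $R\le N+1$. Finally, as $N\le M_r(N)$, a bad colouring of $K_N$
requires $\theta<1$ or exceptional parameters, and in both cases $\ell_{r-1}=\ell_r\ge N-1$.
\end{proof}

\section{Avoiding several colours}\label{sec:k}

Let $k\ge2$. For a set $K$ of $k$ colours, let $G_K$ be the graph on $V$ formed by the edges whose
colour is not in $K$.

\subsection{The lower bound}

\begin{proposition}\label{prop:klow}
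Let $t\ge2k$ and $d:=\fl{(\ell-1)/(2^{t-2k+2}+2k-4)}$. Then $R^t_{t-k}(C_\ell)\ge\ell+d$.
\end{proposition}

\begin{proof}
We may assume $d\ge1$. Let $n:=\ell-1+d\ge(2^{t-2k+2}+2k-3)d$. Take the ordered colouring of $K_n$ with
$|A_j|=d$ for $j<2k$, $|A_j|=2^{j-2k+1}d$ for $2k\le j<t$, and the remaining vertices, at least
$2^{t-2k+1}d$ of them, in $A_t$. Given $K$, let $j:=\max K$ and $I:=\bigcup_{i\in K}A_i$, and let $S$ be
the union of the classes $A_i$ with $i<j$ and $i\notin K$. All $G_K$-neighbours of $I$ lie in $S$, so
every cycle of $G_K$ misses at least $|I|-|S|$ vertices. If $j<2k$, then $|I|-|S|\ge kd-(k-1)d=d$.
Otherwise the first $j-1$ classes have $(2^{j-2k+1}+2k-3)d$ vertices, of which at least $(k-1)d$ lie in
$I$. Then
\[
 |I|-|S|\ge2^{j-2k+1}d+2(k-1)d-(2^{j-2k+1}+2k-3)d=d .
\]
So no $G_K$ contains $C_\ell$.
\end{proof}

\subsection{Growth}

The recursion of Section~\ref{sec:upper} survives small errors.

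\begin{lemma}\label{lem:growth}
Let $0<b_1\le\dots\le b_m$, and let $\eta_1,\dots,\eta_m\ge0$ have sum at most $1/2$. If
$\sum_{i<j\le h}b_ib_j\le\sum_{j\le h}(1+\eta_j)b_j^2$ for all $h$, then $b_m\ge2^{m-9}b_1$.
\end{lemma}

\begin{proof}
We may assume $m\ge2$. Put $s_h:=\sum_{j\le h}b_j$, $w_h:=\sum_{j\le h}s_j$,
$E_h:=\sum_{j\le h}\eta_jb_j\le b_h/2$ and $y_h:=w_h-E_h\ge b_h/2$. Lemma~\ref{lem:abel}, with $a_j=b_j$
and $f_j=(1+\eta_j)b_j$, gives $s_h+E_h\ge w_{h-1}$. So for $h\ge2$,
\[
 y_h\ge2w_{h-1}-2E_h=2y_{h-1}-2\eta_hb_h\ge2y_{h-1}-4\eta_hy_h .
\]
As $\prod_h(1+4\eta_h)\le\exp(2)<8$, we obtain $2s_m\ge w_{m-1}\ge y_{m-1}\ge2^{m-6}b_1$. The
hypothesis for $h=m$ gives $s_m^2\le4\sum_jb_j^2\le4b_ms_m$, so $b_m\ge s_m/4$.
\end{proof}

Until Subsection~\ref{sub:kend}, let $t\ge6k$ and $n\ge\ell$, and fix a $t$-colouring of $K_n$ in which
no $G_K$ contains $C_\ell$. Every $C_\ell$ then has more than $t-k$ colours, so $n\ge5$. Put
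$d:=n-\ell+1$, and let $X$ consist of the $t-2k$ least frequent colours.

For a $k$-set $K\subseteq X$, at most a third of the edges have their colour in $K$. So
$e(G_K)\ge n(n-1)/3>n^2/4$, and $H_K:=\clo(G_K)$ has circumference less than $\ell$ by
Theorems~\ref{thm:closure} and~\ref{thm:brandt}. Put $P_K:=P(H_K)$ and $a_K:=|P_K|$.
Lemma~\ref{lem:insert} gives
\begin{equation}\label{eq:aK}
 d\le a_K\le n,\qquad e_{H_K}(P_K,V\setminus P_K)\le a_K^2 .
\end{equation}
Two disjoint $k$-sets $K,K'\subseteq X$ belong to a family of four pairwise disjoint ones, so
Lemma~\ref{lem:disjoint} gives $P_K\cap P_{K'}=\emptyset$.

For a family $\mathcal K$ of $k$-subsets of $X$, let $\omega(\mathcal K)$ be the sum of
$\min\{a_K/a_{K'},a_{K'}/a_K\}$ over all unordered pairs of distinct intersecting sets
$K,K'\in\mathcal K$. So $\omega$ is small if intersecting members have very different values $a_K$.

\begin{lemma}\label{lem:family}
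If $\mathcal K\ne\emptyset$ and $\omega(\mathcal K)\le1/10$, then
$\max_{K\in\mathcal K}a_K\ge2^{|\mathcal K|-10}\min_{K\in\mathcal K}a_K$.
\end{lemma}

\begin{proof}
List $\mathcal K$ as $K_1,\dots,K_m$ so that $a_j:=a_{K_j}$ is non-decreasing. Let $\varepsilon_j$ be
the sum of $a_i/a_j$ over all $i<j$ with $K_i\cap K_j\ne\emptyset$; thus $\sum_j\varepsilon_j\le1/10$.
The sets $B_j:=P_{K_j}\setminus\bigcup_{i<j}P_{K_i}$ are disjoint, and $b_j:=|B_j|$ satisfies
$(1-\varepsilon_j)a_j\le b_j\le a_j$. If $K_i\cap K_j=\emptyset$, every pair between $B_i$ and $B_j$ is
an edge of $H_{K_i}$ leaving $P_{K_i}$ or an edge of $H_{K_j}$ leaving $P_{K_j}$. For the other $i<j$ we
use $b_ib_j\le(a_i/a_j)a_j^2$. By~\eqref{eq:aK}, every set $J$ of indices satisfies
\[
 \sum_{\substack{i,j\in J\\ i<j}}b_ib_j\le\sum_{j\in J}(1+\varepsilon_j)a_j^2
 \le\sum_{j\in J}\frac{1+\varepsilon_j}{(1-\varepsilon_j)^2}\,b_j^2
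 \le\sum_{j\in J}(1+5\varepsilon_j)b_j^2 .
\]
After sorting the $b_j$, Lemma~\ref{lem:growth} gives
$a_m\ge\max_jb_j\ge2^{m-9}\min_jb_j\ge2^{m-10}a_1$.
\end{proof}

\subsection{Choosing the sets of colours}

The \emph{level} of a $k$-set $K\subseteq X$ is $\lambda(K):=\fl{\log_2(a_K/d)}$. It lies between $0$
and $\Lambda:=\log_2(n/d)$. By Lemma~\ref{lem:family}, a family with $\omega\le1/10$ has at most $10$
members on each level. Applying this to a maximal family of pairwise disjoint sets of one level, we
find at most $10k$ colours such that every set of that level contains one of them.

\begin{lemma}\label{lem:choose}
There is an integer $j_0\ge4k$, depending only on $k$, such that $\Lambda\ge t-2k-j_0-10$.
\end{lemma}

\begin{proof}
Choose $j_0\ge\max\{15,4k\}$ so that for all $j>j_0$, with $p:=\ce{3\log_2j}$,
\begin{equation}\label{eq:j0}
 \frac{1}{10kj(p+1)}\binom jk>10k(2p+1)\binom{j-2}{k-2}.
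\end{equation}
This is possible because the two sides have orders $j^{k-1}/\log j$ and $j^{k-2}\log j$. We show by
induction on $j\ge j_0$ that every $j$-set $Y\subseteq X$ contains a family of $j-j_0$ sets of size
$k$ with $\omega\le\frac1{10}-\frac1j$. For $j=j_0$ take the empty family.

Let $j>j_0$. Two sets whose levels differ by more than $p$ contribute at most $j^{-3}$ to $\omega$. If
the $k$-subsets of $Y$ occupy at least $j(p+1)$ levels, we choose $j-j_0$ of them whose levels differ
pairwise by more than $p$. Then $\omega\le\frac1{2j}\le\frac1{10}-\frac1j$.

Otherwise there are a level $\lambda$ and a colour $i\in Y$ such that the number of $k$-subsets of $Y$
of level $\lambda$ containing $i$ is at least the left side of~\eqref{eq:j0}. Let $\mathcal K$ be the
family given by induction for $Y\setminus\{i\}$. At most $10(2p+1)$ of its members have level within
$p$ of $\lambda$. The number of $k$-subsets of $Y$ that contain $i$ and meet one of these members is
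at most the right side of~\eqref{eq:j0}. So some $K\subseteq Y$ of level $\lambda$ contains $i$ and
meets none of them. Adding $K$ to $\mathcal K$ increases $\omega$ by at most
$j^{-2}\le\frac1{j-1}-\frac1j$, which completes the induction.

If $|X|>j_0$, the lemma follows from Lemma~\ref{lem:family} and~\eqref{eq:aK} with $Y=X$. Otherwise it
follows from $\Lambda\ge0$.
\end{proof}

\begin{lemma}\label{lem:kneser}
$\Lambda\ge t-14\sqrt{kt}$.
\end{lemma}

\begin{proof}
Let $r:=\lceil11\sqrt{t/k}\,\rceil$, and classify the $k$-subsets of $X$ by $\fl{\lambda(K)/(r-10)}$.
There are at most $\Lambda/(r-10)+1$ classes. Within a class the numbers $a_K$ differ by a factor less
than $2^{r-10}$, so by Lemma~\ref{lem:family} no class has $r$ pairwise disjoint sets.
Theorem~\ref{thm:afl} gives $t-2k<rk+\Lambda(r-1)/(r-10)$. Hence
\[
 \Lambda\ge t-(r+2)k-\frac{9t}{r-1}\ge t-11\sqrt{kt}-3k-\sqrt{kt}\ge t-14\sqrt{kt}.\qedhere
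\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:k}}\label{sub:kend}

The lower bound is Proposition~\ref{prop:klow}. For the upper bound put $R:=R^t_{t-k}(C_\ell)$ and
$g:=\min\{j_0+2k+10,\,14\sqrt{kt}\}$. It suffices to show that $R-\ell\le2^{g+1-t}\ell$.

Merging the colours into two groups of size at least $k$ gives $R\le R(C_\ell,C_\ell)\le2\ell$, which
settles the case $t\le g+1$. Let $t>g+1$, so that $t\ge6k$. We may assume that $R>\ell$. Apply
Lemmas~\ref{lem:choose} and~\ref{lem:kneser} to a colouring of $K_n$, $n:=R-1$, in which no $G_K$
contains $C_\ell$. Here $d=R-\ell$, and the lemmas give $n\ge2^{t-g}d$. Therefore
\[
 \ell>n-d\ge(2^{t-g}-1)\,d\ge2^{t-g-1}(R-\ell),
\]
as required. \qed

\end{document}
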